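\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\St}{St}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title[A metrization theorem for end spaces]{A metrization theorem for all end spaces of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a space tame if each of its discrete subspaces is a countable union of sets with scattered closure. We show that a subspace of the end space of a graph is metrizable if and only if it is first countable and tame, and that the tame end spaces are exactly the edge-end spaces. This extends Pitz's metrization theorem (2025) from edge-end spaces to all end spaces and their subspaces. We also show that an end space is metrizable as soon as all its closed sets are $G_\delta$, or its diagonal is $G_\delta$.

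Our main tool is a decomposition of a space along rayless trees of clopen sets. It also gives a characterisation of edge-end spaces in the style of the classical metrization theorems. As an application, we determine when a product of two ray spaces is a ray space, answering a question of Duzi, Fernandes and Magalh\~aes Jr.\ (2026).
\end{abstract}

\maketitle

\section{Introduction}

An infinite graph $G$ has two standard boundaries, both made of classes of rays. Identifying rays that cannot be separated by finitely many vertices gives the \emph{end space} $\Omega(G)$, whose points are the ends of Halin \cite{halin}. Identifying rays that cannot be separated by finitely many edges gives the \emph{edge-end space} $\Omega_E(G)$, whose points are the edge-ends of Hahn, Laviolette and \v{S}ir\'a\v{n} \cite{hahn}. We use both names for any space homeomorphic to such a boundary; the topologies are recalled in \S\ref{subsec_background}.

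Aurichi, Magalh\~aes Jr.\ and Real \cite{amr} showed that the edge-end spaces form a proper subclass of the end spaces, and that first countable Lindel\"of edge-end spaces are metrizable. Pitz \cite{pitz_met} removed the Lindel\"of assumption: an edge-end space is metrizable if and only if it is first countable. For end spaces this is false, since the Alexandroff duplicate of the Cantor set is an end space. By a theorem of Kurkofka, Melcher and Pitz \cite{kmp}, the end space of a connected graph $G$ is metrizable if and only if $G$ has an end-faithful normal tree. That criterion, however, is a condition on the graph and not on the space.

Our first result is a topological metrization theorem for all end spaces. A set is \emph{scattered} if each of its non-empty subsets has a relatively isolated point. We call a space $X$ \emph{tame} if every discrete subspace of $X$ is a countable union of sets whose closures in $X$ are scattered. Let $A(\omega_1)$ be the one-point compactification of a discrete space of size $\aleph_1$.

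\begin{restatable}{theorem}{metrization}
\label{thm_met}
For an end space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is tame and first countable,
\item $X$ is tame and contains no copy of $A(\omega_1)$,
\item every discrete subspace of $X$ is an $F_\sigma$-set,
\item every closed subset of $X$ is a $G_\delta$-set,
\item $X$ is metrizable,
\item the diagonal of $X$ is a $G_\delta$-set in $X\times X$,
\item $X$ is homeomorphic to the end space of a graph-theoretic tree.
\end{enumerate}
Moreover, \textup{(1)--(5)} are equivalent for every subspace of an end space, and \textup{(5)--(7)} are equivalent for the ray space of every order tree.
\end{restatable}

Condition (7) says that $X$ is completely ultrametrizable \cite{hughes}, and for end spaces its equivalence with (5) is known from \cite{kmp}. What is new is that each of (1)--(4) and (6) implies metrizability. Theorem~\ref{thm_met} contains Pitz's theorem, because every edge-end space is tame. In fact, tameness is exactly what distinguishes the two classes of boundaries.

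\begin{restatable}{theorem}{recognition}
\label{thm_rec}
For an end space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is an edge-end space,
\item $X$ can be made metrizable by deleting countably many closed scattered sets,
\item $X$ is tame.
\end{enumerate}
\end{restatable}

The main implication here is $(3)\Rightarrow(1)$. We derive it from a characterisation of edge-end spaces among all Hausdorff spaces. Call a point $x$ a \emph{hub} if the rest of the space can be partitioned into clopen sets that converge to $x$. Call a space \emph{almost developable} if it has a development in which each cover is allowed to miss a scattered set. Precise definitions are given in Section~\ref{sec_2}.

\begin{restatable}{theorem}{characterisation}
\label{thm_char}
A Hausdorff space is an edge-end space if and only if it is ultraparacompact, almost developable and strong Choquet, and all its points are hubs.
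\end{restatable}

A topological characterisation of edge-end spaces was asked for in \cite[Problem~1]{pitz_met}. The first was found by Real \cite{real}, who refined Pitz's description \cite{pitz_char} of end spaces by nested clopen subbases. Duzi, Fernandes and Magalh\~aes Jr.\ \cite{dfm} obtained another from a transfinite game whose winning strategies encode the trees representing the space. In both, the hypothesis supplies a tree-like structure. In Theorem~\ref{thm_char} no nestedness is assumed, and the tree has to be constructed.

Our last result concerns products. Aurichi, Boska, Giacopello and Magalh\~aes Jr.\ \cite{abgm} showed that a product of end spaces need not be an end space. By \cite[Theorems~6.4 and~6.9]{dfm}, a product of two non-discrete ray spaces of pruned trees is not a ray space if one of the trees has an uncountable ray, or a ray with uncountably many tops. Question~6.12 of \cite{dfm} asks whether the product is a ray space whenever all branches are countable and all rays have countably many tops. The answer is negative, and Theorem~\ref{thm_met} gives the exact condition.

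\begin{restatable}{theorem}{products}
\label{thm_prod}
The product of two non-discrete ray spaces is a ray space if and only if both factors are metrizable. The same holds with `end space' or `edge-end space' in place of `ray space'.
\end{restatable}

In Section~\ref{sec_2} we show how to remove a closed scattered set from a space along a rayless tree of clopen sets, and how to stack infinitely many such trees. In Section~\ref{sec_3} we find the required scattered sets in an end space as boundaries of antichains, and deduce the four theorems. We rely on the representation theorems of Pitz \cite{pitz_met} for edge-end spaces and of Kurkofka and Pitz \cite{kp} for end spaces, but not on the metrization theorem of \cite{pitz_met}.

\section{Splitting trees and scattered sets}
\label{sec_2}

We follow \cite{diestel} for graphs and \cite{engelking} for topology. All spaces are Hausdorff, and $0\in\NN$. A space is \emph{ultraparacompact} if every open cover is refined by a partition into clopen sets. Such a space has a base of clopen sets, and its closed subspaces are again ultraparacompact. Our theorems are trivial for the empty space, which we ignore.

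\subsection{Hubs and scattered sets}

A family of sets \emph{converges} to a point $x$ if every neighbourhood of $x$ includes all but finitely many of its members. A point $x\in X$ is a \emph{hub} of $X$ if $X\setminus\{x\}$ has a partition $\cW$ into clopen subsets of $X$ that converges to $x$. Here $\cW$ may be finite or empty. Taking non-empty traces shows that a hub of $X$ is a hub of every subspace containing it.

\begin{lemma}
\label{lem_hub}
If all points of $X$ are hubs, then $X$ is first countable if and only if it contains no copy of $A(\omega_1)$.
\end{lemma}

\begin{proof}
The space $A(\omega_1)$ is not first countable. Conversely, suppose that $x$ has no countable neighbourhood base, and let $\cW$ witness that $x$ is a hub. The sets $X\setminus\bigcup\cF$ with $\cF\subseteq\cW$ finite form a neighbourhood base at $x$, so $\cW$ is uncountable. Pick one point from each of $\aleph_1$ members of $\cW$. Together with $x$, these points form a copy of $A(\omega_1)$.
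\end{proof}

Let $S\subseteq X$ be scattered, and write $\varrho(y)$ for the Cantor--Bendixson rank of a point $y$ in $S$. Every $y\in S$ has an open neighbourhood in which all other points of $S$ have smaller rank. The \emph{height} of a set $A\subseteq X$ with respect to $S$ is the ordinal
\[
h(A)=\sup\{\varrho(y)+1 : y\in A\cap S\}.
\]
It is monotone in $A$, and $h(A)=0$ if and only if $A\cap S=\varnothing$.

Induction on the height by way of clopen partitions is a standard technique for scattered paracompact spaces; compare Telg\'arsky \cite{telgarsky} and Banakh and Leiderman \cite{bl}. We use it in the following form.

\begin{lemma}
\label{lem_peel}
Let $X$ be ultraparacompact, let $S\subseteq X$ be closed and scattered, and let $W$ be a clopen set that meets $S$. Then there are a clopen partition $\cP$ of $W$ and points $x_P\in P$ such that $h(P\setminus\{x_P\})<h(W)$ for all $P\in\cP$.
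\end{lemma}

\begin{proof}
For $y\in W\cap S$ choose an open neighbourhood $N_y\subseteq W$ in which all other points of $S$ have rank less than $\varrho(y)$. The sets $N_y$ and $W\setminus S$ form an open cover of $W$. Let $\cP$ be a clopen partition refining it.

If $P\in\cP$ misses $S$, any $x_P\in P$ will do, as $h(W)>0$. Otherwise fix $y$ with $P\subseteq N_y$. Let $x_P=y$ if $y\in P$, and let $x_P\in P$ be arbitrary if not. In both cases $h(P\setminus\{x_P\})\le\varrho(y)<h(W)$.
\end{proof}

The next consequence is well known; we include the short proof.

\begin{lemma}
\label{lem_sigma}
Every scattered, ultraparacompact, first countable space $S$ is a countable union of closed discrete sets.
\end{lemma}

\begin{proof}
We prove this for every clopen $W\subseteq S$, by induction on $h(W)$. If $h(W)=0$ then $W$ is empty. Otherwise take $\cP$ and the points $x_P$ from Lemma~\ref{lem_peel}. As $x_P$ has a countable base of clopen neighbourhoods, $P\setminus\{x_P\}$ is a countable union of clopen sets, and these have height less than $h(W)$. By induction, $P=\bigcup_{n\in\NN}D_{P,n}$ with each $D_{P,n}$ closed and discrete. Since $\cP$ is a clopen partition of $W$, the sets $\bigcup_{P\in\cP}D_{P,n}$ for $n\in\NN$ are closed and discrete, and they cover $W$.
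\end{proof}

\subsection{Rayless splitting trees}

Let $W\subseteq X$ be clopen and non-empty. A \emph{splitting tree on $W$} is a rooted graph-theoretic tree with a non-empty clopen set $W_t\subseteq X$ at each node $t$. The set at the root is $W$, and the sets at the children of a node $t$ are pairwise disjoint subsets of $W_t$. In addition, each node $t$ is declared to be of one of three types:
\begin{itemize}
\item a \emph{partition node}: the sets at its children cover $W_t$;
\item a \emph{hub node}: there is a point $x_t\in W_t$ such that the sets at the children of $t$ have union $W_t\setminus\{x_t\}$ and converge to $x_t$;
\item a \emph{bud}: it has no children.
\end{itemize}
Buds are the places where a construction will be continued. A hub node with $W_t=\{x_t\}$ has no children either, but it does not count as a bud.

\begin{lemma}
\label{lem_rayless}
Let $X$ be an ultraparacompact space all of whose points are hubs, and let $S\subseteq X$ be closed and scattered. Then every non-empty clopen set $W$ carries a rayless splitting tree with $W_t\cap S=\varnothing$ for all buds $t$.
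\end{lemma}

\begin{proof}
We use induction on $h(W)$. If $W$ misses $S$, take a single bud. Otherwise take $\cP$ and the points $x_P$ from Lemma~\ref{lem_peel}. Let the root be a partition node with one child for each $P\in\cP$. Make this child a hub node with set $P$ and point $x_P$, and give it one child for each member $W'$ of a partition witnessing that $x_P$ is a hub of $P$. As $h(W')<h(W)$, induction provides a suitable tree on $W'$, whose root we identify with that child. The resulting tree is rayless, since any ray would have a tail in one of the attached trees.
\end{proof}

\subsection{Stacking splitting trees}

Let $T$ be a rooted graph-theoretic tree, and let $\|T\|=V(T)\cup\Omega(T)$. The \emph{cone} $C_t\subseteq\|T\|$ of a node $t$ consists of all nodes and ends whose rooted path or ray contains $t$. We give $\|T\|$ the topology generated by the cones and their complements; this is the topology used in \cite{pitz_met}, see \cite[\S3]{real}. The cones along a rooted ray form a neighbourhood base at its end, so the subspace $\Omega(T)$ is the usual, metrizable, end space of $T$.

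For a family $\cU$ of sets let $\St(x,\cU)=\bigcup\{U\in\cU : x\in U\}$. A sequence $(\cU_n)_{n\in\NN}$ of families of open subsets of $X$ is an \emph{almost development} if
\begin{itemize}
\item each of the closed sets $S_n=X\setminus\bigcup\cU_n$ is scattered, and
\item for each $x\notin\bigcup_n S_n$, the sets $\St(x,\cU_n)$ form a neighbourhood base at $x$ in $X$.
\end{itemize}
A space with such a sequence is \emph{almost developable}. If all the $S_n$ are empty, the sequence is a \emph{development} in the usual sense.

In round $n\in\NN$ of the \emph{strong Choquet game} on $X$, player~I picks a point $x_n$ and an open set $U_n\ni x_n$, with $U_n\subseteq V_{n-1}$ if $n>0$. Player~II answers with an open set $V_n$ such that $x_n\in V_n\subseteq U_n$, and wins if $\bigcap_n V_n\ne\varnothing$. The space is \emph{strong Choquet} if II has a winning strategy. Such spaces are Baire; see \cite[\S8]{kechris}.

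The next theorem is the core of the paper. Following a winning strategy along a tree of open sets is the method behind Choquet's characterisation of complete metrizability, and other games have been used to build trees for end spaces in \cite{abgm,dfm}. Our addition is to insert a rayless tree from Lemma~\ref{lem_rayless} before each round.

\begin{thm}
\label{thm_stack}
Let $X$ be an ultraparacompact, almost developable, strong Choquet space all of whose points are hubs. Then there are a graph-theoretic tree $T$ and an embedding $\varphi\colon X\to\|T\|$ with $\Omega(T)\subseteq\varphi(X)$. If $X$ has a development, we can arrange that $\varphi(X)=\Omega(T)$.
\end{thm}

\begin{proof}
Fix an almost development $(\cU_n)$, with sets $S_n$ as above, and a winning strategy $\sigma$ for~II. We construct rayless splitting trees $T_0\subseteq T_1\subseteq\cdots$ on $X$, each arising from the previous one by changes at its buds only. Every bud $t$ of $T_n$ will carry a sequence $p_t$ of $n$ rounds played according to $\sigma$. For $n>0$, the last move of II in $p_t$ will include $W_t$.

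Let $T_0$ be a single bud carrying the empty sequence. Given $T_n$, do the following at each of its buds $t$. First replace $t$ by a tree that Lemma~\ref{lem_rayless} gives for $W_t$ and $S_n$, using a single bud if $W_t$ misses $S_n$. Now let $u$ be any bud of this inserted tree. As $W_u$ misses $S_n$, for each $x\in W_u$ we can choose $U_x\in\cU_n$ containing $x$. Since $W_u\subseteq W_t$, the pair $(x,U_x\cap W_u)$ is a legal move for I after $p_t$. Let $V_x$ be the answer of $\sigma$. Refine the open cover $\{V_x : x\in W_u\}$ of $W_u$ by a clopen partition, and turn $u$ into a partition node whose children carry the members of this partition. These children are the buds of $T_{n+1}$. For each such child $v$, fix $x$ with $W_v\subseteq V_x$, and let $p_v$ be $p_t$ followed by the round $(x,U_x\cap W_u),V_x$. Note that
\begin{equation}
\label{eq_nest}
W_v\subseteq V_x\subseteq U_x\cap W_t .
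\end{equation}
The tree $T_{n+1}$ is rayless, as it arises by attaching rayless trees to a rayless tree.

Let $T=\bigcup_n T_n$. Every bud of $T_n$ has become a partition node in $T_{n+1}$, so $T$ is a splitting tree on $X$ without buds. We claim that for every rooted ray $R$ of $T$,
\begin{equation}
\label{eq_ray}
\text{$\bigcap_{t\in R}W_t\ne\varnothing$, and $\{W_t : t\in R\}$ is a neighbourhood base at each point of this set.}
\end{equation}
Indeed, $R$ leaves the rayless tree $T_n$, and can do so only at a bud $t_n$ of $T_n$. The nodes $t_n$ are strictly increasing along $R$, and $p_{t_{n+1}}$ extends $p_{t_n}$. So these sequences combine to a play according to $\sigma$. By \eqref{eq_nest}, the move of II in round $n$ of this play is a subset of $W_{t_n}$. As II wins, $\bigcap_{t\in R}W_t=\bigcap_n W_{t_n}$ is non-empty. Let $x$ be a point of this set. By \eqref{eq_nest} again, $W_{t_{n+1}}$ lies in a member of $\cU_n$. Hence $x\notin S_n$ and $W_{t_{n+1}}\subseteq\St(x,\cU_n)$ for all $n$, which proves \eqref{eq_ray}.

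For $x\in X$, the nodes $t$ with $x\in W_t$ form a rooted ray or a finite rooted path. Let $\varphi(x)\in\|T\|$ be the end of this ray or the last node of this path. Then $\varphi^{-1}(C_t)=W_t$ for every node $t$, and $\Omega(T)\subseteq\varphi(X)$ by \eqref{eq_ray}.

Since $X$ is Hausdorff, $\varphi$ is an embedding provided that the clopen sets $W_t$ and their complements form a subbase of $X$. We check this at each point $x$. If $\varphi(x)$ is an end, it follows from \eqref{eq_ray}. If $\varphi(x)$ is a node $t$, then $t$ is a hub node and $x=x_t$. The sets at the children of $t$ converge to $x$, so deleting finitely many of them from $W_t$ gives arbitrarily small neighbourhoods of $x$.

Finally, if $(\cU_n)$ is a development, then the construction creates no hub nodes, and $\varphi(X)=\Omega(T)$.
\end{proof}

\section{Topological results on end spaces}
\label{sec_3}

\subsection{Background on end spaces and ray spaces}
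\label{subsec_background}

A basic open set of $\Omega(G)$ is obtained by deleting finitely many vertices from $G$, choosing a component, and taking all ends whose rays have tails in it. Deleting finitely many edges instead gives the basic open sets of $\Omega_E(G)$.

An \emph{order tree} is a partial order $Q$ with a least element, its root, in which the nodes below any given node are well-ordered. It is \emph{special} if it is a countable union of antichains. A \emph{ray} of $Q$ is a non-empty down-closed chain without a maximum. A node $s$ is a \emph{top} of the ray $x$ if $x=\{t : t<s\}$, and a \emph{limit node} is a top of some ray. The \emph{ray space} $\cR(Q)$ is the set of all rays, viewed as a subspace of $2^Q$. Thus the sets $[t]=\{x\in\cR(Q) : t\in x\}$ and their complements form a subbase, and $[s]\cap[t]=\varnothing$ whenever $s$ and $t$ are incomparable. By \cite[Lemma~2.1]{pitz_char}, the \emph{standard neighbourhoods}
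\[
[t,F]=[t]\setminus\bigcup_{f\in F}[f]\qquad(t\in x,\ F\text{ a finite set of tops of }x)
\]
form a neighbourhood base at a ray $x$.

We say that $X\subseteq\cR(Q)$ \emph{spans} $Q$ if every node lies on a ray in $X$. This can always be arranged by deleting the other nodes, which preserves the topology of $X$ and keeps a special tree special.

We use the following known results.

\begin{thm}
\label{thm_known}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Kurkofka and Pitz \cite{kp})} A space is an end space if and only if it is homeomorphic to $\cR(Q)$ for a special order tree $Q$.
\item[(b)] \textup{(Pitz \cite{pitz_met})} A space is an edge-end space if and only if it is homeomorphic to some $X$ with $\Omega(T)\subseteq X\subseteq\|T\|$, where $T$ is a graph-theoretic tree.
\item[(c)] \textup{(Aurichi, Magalh\~aes Jr.\ and Real \cite{amr})} Every edge-end space is an end space.
\item[(d)] \textup{(Kurkofka, Melcher and Pitz \cite{kmp})} Every subspace of an end space is ultraparacompact.
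\end{enumerate}
\end{thm}

The second part of the next lemma is a variant of the completeness results in \cite{pitz_char}. That closed subspaces of end spaces are Baire is known; see \cite{pitz_char,abgm}.

\begin{lemma}
\label{lem_basic}
\leavevmode
\begin{enumerate}
\item Every ray of countable cofinality in an order tree $Q$ is a hub of $\cR(Q)$. In particular, all points of a subspace of an end space are hubs.
\item Every closed subspace of an end space is strong Choquet, and hence Baire.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t_0<t_1<\cdots$ be cofinal in the ray $x$, with $t_0$ the root. A ray other than $x$ either misses some $t_i$ or contains a unique top of $x$. So the non-empty sets among the clopen sets $[t_i]\setminus[t_{i+1}]$ for $i\in\NN$ and $[s]$ for $s$ a top of $x$ partition $\cR(Q)\setminus\{x\}$. A standard neighbourhood $[t,F]$ of $x$ includes all those with $t_i\ge t$ or $s\notin F$, so they converge to $x$. In a special tree all rays are countable.

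(2) Let $K\subseteq\cR(Q)$ be closed, where $Q$ is the union of antichains $A_0,A_1,\dots$. When I plays $(x_n,U_n)$, player~II answers with a set $V_n=[t_n,F_n]\cap K\subseteq U_n$, where $[t_n,F_n]$ is a standard neighbourhood of $x_n$. She chooses $t_n\in x_n$ above the finitely many nodes of $x_n\cap(A_0\cup\dots\cup A_n)$. For $n>0$ she also ensures $t_n>t_{n-1}$, which is possible because $x_n\in V_{n-1}$ contains $t_{n-1}$.

Let $y$ be the ray obtained as the down-closure of $\{t_n : n\in\NN\}$. A node of $y$ lies in $x_n$ for all large $n$. A node $a\in A_m\setminus y$ lies in no $x_n$ with $n\ge m$, since otherwise $a\le t_n$. Hence $x_n\to y$ in $2^Q$. Each $V_m$ is closed in $\cR(Q)$ and contains $x_n$ for all $n\ge m$, so $y\in\bigcap_m V_m$.
\end{proof}

\subsection{Boundaries of antichains}

Let $X\subseteq\cR(Q)$ be a subspace; all closures in this subsection are taken in $X$. For an antichain $B\subseteq Q$ put
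\[
O_B=X\cap\bigcup_{b\in B}[b]\qquad\text{and}\qquad\partial B=\overline{O_B}\setminus O_B .
\]
We call the closed set $\partial B$ the \emph{boundary} of $B$ in $X$.

\begin{lemma}
\label{lem_develop}
Let $X\subseteq\cR(Q)$, and let $Q$ be the union of antichains $B_0,B_1,\dots$. If every $\partial B_n$ is scattered, then $X$ is almost developable. If every $\partial B_n$ is empty, then $X$ has a development and is metrizable.
\end{lemma}

\begin{proof}
The family $\cV_n=\{[b]\cap X : b\in B_n\}\cup\{X\setminus\overline{O_{B_n}}\}$ consists of disjoint open sets with union $X\setminus\partial B_n$. Hence
\[
\cU_n=\{V_0\cap\dots\cap V_n : V_i\in\cV_i\text{ for all }i\le n\}
\]
consists of disjoint open sets, and it misses exactly $S_n=\partial B_0\cup\dots\cup\partial B_n$. A finite union of closed scattered sets is scattered, so $S_n$ is scattered.

Let $x\notin\bigcup_n S_n$. Then $\St(x,\cU_n)$ is the unique member of $\cU_n$ containing $x$, and these sets decrease with $n$. For $t\in B_n$, the set $\St(x,\cU_n)$ is either included in $[t]$ or disjoint from it. So every subbasic neighbourhood of $x$, and therefore every neighbourhood of $x$, includes $\St(x,\cU_n)$ for all large $n$. Thus $(\cU_n)$ is an almost development.

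If all the boundaries are empty, then $(\cU_n)$ is a development, and $\bigcup_n\cU_n$ is a $\sigma$-discrete base of the regular space $X$. So $X$ is metrizable by Bing's theorem.
\end{proof}

The link with discrete subspaces is that the boundary of an antichain can be detected by choosing a single ray through each of its nodes.

\begin{lemma}
\label{lem_transversal}
Let $X\subseteq\cR(Q)$, let $B\subseteq Q$ be an antichain, and let $y_b\in[b]\cap X$ for each $b\in B$. Then $D=\{y_b : b\in B\}$ is discrete and $\partial B\subseteq\overline D\setminus D$.
\end{lemma}

\begin{proof}
The open sets $[b]$ are disjoint, so $D$ is discrete. Let $x\in\partial B$. Then $x$ contains no node of $B$; in particular $x\notin D$. Any standard neighbourhood $[t,F]$ of $x$ meets $[b]$ for some $b\in B$. The node $b$ is comparable with $t$ and does not lie in $x$, so $t<b$. For $f\in F$ we cannot have $f\le b$, as $[b]$ meets $[t,F]$. Nor can we have $b<f$, as then $b\in x$. So $b$ is incomparable with every $f\in F$, and $y_b\in[b]\subseteq[t,F]$. Hence $x\in\overline D$.
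\end{proof}

\begin{prop}
\label{prop_tame}
Let $X$ be a subspace of an end space. If $X$ is tame, then it is almost developable. If every discrete subspace of $X$ is an $F_\sigma$-set in $X$, then $X$ is metrizable.
\end{prop}

\begin{proof}
By Theorem~\ref{thm_known}(a) we may assume that $X\subseteq\cR(Q)$ spans a tree $Q$ which is the union of antichains $A_0,A_1,\dots$. Choose $y_a\in[a]\cap X$ for each node $a$. By Lemma~\ref{lem_transversal}, each set $\{y_a : a\in A_n\}$ is discrete. If $X$ is tame, we can therefore write $A_n=\bigcup_{m\in\NN} B_{n,m}$ so that every $D_{n,m}=\{y_b : b\in B_{n,m}\}$ has scattered closure. Under the second hypothesis we can even make every $D_{n,m}$ closed. By Lemma~\ref{lem_transversal}, the boundaries $\partial B_{n,m}$ are scattered in the first case and empty in the second. Now apply Lemma~\ref{lem_develop}.
\end{proof}

A $G_\delta$-diagonal also produces antichains with empty boundary, and here the tree need not be assumed special.

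\begin{prop}
\label{prop_diagonal}
Suppose that $X=\cR(Q)$ spans $Q$ and has a $G_\delta$-diagonal. Then $Q$ is a countable union of antichains with empty boundary.
\end{prop}

\begin{proof}
Write the diagonal as $\bigcap_n H_n$, with each $H_n\subseteq X\times X$ open. For a limit node $s$, let $x_s$ be the ray $\{t : t<s\}$. Since every node lies on a ray, we can choose $s=s_0<s_1<\cdots$ with each $s_{i+1}$ an immediate successor of $s_i$. Let $z_s$ be the down-closure of this sequence. Then $z_s$ is a ray properly including $x_s$, and every limit node in $z_s$ is at most $s$. As $x_s\ne z_s$, every limit node belongs to one of the sets
\[
L_n=\{s : s\text{ is a limit node and }(x_s,z_s)\notin H_n\}.
\]

Fix $n$. Every ray $y$ has a standard neighbourhood $[t,F]$ with $[t,F]\times[t,F]\subseteq H_n$. For such a neighbourhood,
\begin{equation}
\label{eq_diag}
\text{every $s\in L_n$ with $s>t$ satisfies $s\ge f$ for some $f\in F$.}
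\end{equation}
Indeed, suppose that $s$ is a counterexample. The nodes in $F$ are limit nodes, so none of them lies in $z_s$. As $t\in x_s\subseteq z_s$, both $x_s$ and $z_s$ belong to $[t,F]$. Then $(x_s,z_s)\in H_n$, contrary to $s\in L_n$.

It follows that $L_n$ contains no infinite chain. Otherwise it contains a strictly increasing sequence, whose down-closure is a ray $y$. Take $[t,F]$ for this $y$. Some term of the sequence is greater than $t$, but no node of $y$ lies at or above a top of $y$. This contradicts \eqref{eq_diag}. Hence $L_n$ is the union of the antichains $L_{n,m}$ for $m\in\NN$, where $L_{n,m}$ consists of the nodes of $L_n$ with exactly $m$ nodes of $L_n$ strictly below them.

Each $B=L_{n,m}$ has empty boundary. To see this, let $y\notin O_B$ and take $[t,F]$ for $y$ as above. A node $s\in B$ does not lie in $y$, so it is incomparable with $t$ or greater than $t$. In the first case $[s]$ misses $[t]$, and in the second $[s]$ misses $[t,F]$ by \eqref{eq_diag}. So $y\notin\overline{O_B}$.

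The antichain consisting of the root also has empty boundary. For any of these countably many antichains $B$ and any $k\in\NN$, let $B^{k}$ be the set of nodes reached from a node of $B$ by passing $k$ times to an immediate successor. Then $B^k$ is an antichain. Since rays have no maximum, $O_{B^k}=O_B$, so $\partial B^k=\varnothing$. Every node is reached in finitely many such steps from the root or from a limit node, so the antichains $B^k$ cover $Q$.
\end{proof}

\subsection{Recognising edge-end spaces}

We can now prove both characterisations of edge-end spaces.

\characterisation*

\begin{proof}
The conditions are sufficient by Theorems~\ref{thm_stack} and~\ref{thm_known}(b). Conversely, let $X$ be an edge-end space. By Theorem~\ref{thm_known}(c) and~(d) and Lemma~\ref{lem_basic}, it is ultraparacompact and strong Choquet, and all its points are hubs.

By Theorem~\ref{thm_known}(b) we may assume that $\Omega(T)\subseteq X\subseteq\|T\|$. Let $\cU_n$ consist of the sets $C_t\cap X$ with $t$ at distance $n$ from the root. The closed set $S_n=X\setminus\bigcup\cU_n$ consists of the nodes in $X$ at distance less than $n$ from the root. It is scattered, because in any non-empty subset, a node $t$ at maximum distance from the root is isolated by $C_t$. We have $X\setminus\bigcup_n S_n=\Omega(T)$, and the stars of an end are the traces of the cones along its rooted ray. So $(\cU_n)$ is an almost development.
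\end{proof}

We shall use the following observation twice. A discrete subspace is open in its closure, so it is the intersection of an open and a closed set. Hence
\begin{equation}
\label{eq_perfect}
\text{if all closed sets of a space are $G_\delta$, then all its discrete subspaces are $F_\sigma$.}
\end{equation}

\recognition*

\begin{proof}
$(1)\Rightarrow(2)$. Deleting the sets $S_n$ from the previous proof leaves the metrizable space $\Omega(T)$.

$(2)\Rightarrow(3)$. Let $S_0,S_1,\dots$ be closed scattered sets such that $M=X\setminus\bigcup_n S_n$ is metrizable, and let $D\subseteq X$ be discrete. The sets $D\cap S_n$ have scattered closure. By \eqref{eq_perfect}, the remainder $D\cap M$ is a countable union of sets that are closed in $M$. It suffices to show that each such set $E$ has scattered closure in $X$.

If not, then $\overline E$ includes a non-empty set without isolated points, and the closure $K$ of that set has no isolated points either. As $\overline E\subseteq E\cup\bigcup_n S_n$, the space $K$ is a countable union of scattered sets. Each scattered set $A\subseteq K$ is nowhere dense in $K$: if $A\cap O$ were dense in a non-empty relatively open set $O\subseteq K$, then an isolated point of $A\cap O$ would be isolated in $K$. So $K$ is not Baire, contrary to Lemma~\ref{lem_basic}(2).

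$(3)\Rightarrow(1)$. By Proposition~\ref{prop_tame}, $X$ is almost developable. The other conditions of Theorem~\ref{thm_char} hold by Theorem~\ref{thm_known}(d) and Lemma~\ref{lem_basic}.
\end{proof}

The last argument also applies to subspaces. It sharpens \cite[Theorem~5.10]{dfm}, which states that scattered subspaces of end spaces are end spaces.

\begin{cor}
A subspace of an end space is an edge-end space if and only if it is tame and strong Choquet. In particular, every scattered subspace of an end space is an edge-end space.
\end{cor}

\begin{proof}
Edge-end spaces are tame and strong Choquet by Theorems~\ref{thm_rec} and~\ref{thm_char}. Conversely, a tame strong Choquet subspace satisfies the conditions of Theorem~\ref{thm_char} by Theorem~\ref{thm_known}(d), Lemma~\ref{lem_basic}(1) and Proposition~\ref{prop_tame}.

A scattered space is clearly tame. To win the strong Choquet game on it, II chooses $V_n$ so that all its points other than $x_n$ have smaller rank than $x_n$. The sequence $(x_n)$ is then eventually constant, and its final value lies in every $V_n$.
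\end{proof}

\subsection{A metrization theorem for end spaces}

We turn to our main result.

\metrization*

\begin{proof}
By Theorem~\ref{thm_known}(a), it suffices to prove the two assertions in the last sentence.

First let $X$ be a subspace of an end space. Then $(1)\Leftrightarrow(2)$ holds by Lemmas~\ref{lem_hub} and~\ref{lem_basic}(1). The implication $(5)\Rightarrow(4)$ is clear, $(4)\Rightarrow(3)$ is observation \eqref{eq_perfect}, and $(3)\Rightarrow(5)$ is Proposition~\ref{prop_tame}. These three conditions imply (1), because (3) gives tameness and (5) gives first countability.

For $(1)\Rightarrow(3)$, write a given discrete subspace as $D=\bigcup_m D_m$, with each $\overline{D_m}$ scattered. By Theorem~\ref{thm_known}(d) and Lemma~\ref{lem_sigma}, each $\overline{D_m}$ is a countable union of closed discrete subsets of $X$. Every subset of a closed discrete set is closed, so $D$ is an $F_\sigma$-set.

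Now let $X=\cR(Q)$ for an arbitrary order tree $Q$, which we may assume is spanned by $X$. The implications $(7)\Rightarrow(5)\Rightarrow(6)$ are clear, so assume (6). By Proposition~\ref{prop_diagonal}, $Q$ is a countable union of antichains with empty boundary. In particular $Q$ is special, so $X$ is an end space. By Theorem~\ref{thm_known}(d) and Lemma~\ref{lem_basic}, it is ultraparacompact and strong Choquet, and all its points are hubs. It has a development by Lemma~\ref{lem_develop}. So Theorem~\ref{thm_stack} gives (7).
\end{proof}

Examples from \cite[\S2]{pitz_char} show the limits of Theorem~\ref{thm_met}. Neither half of (1) can be dropped: the end space $A(\omega_1)$ is tame, the Alexandroff duplicate of the Cantor set is a first countable end space, and neither is metrizable. Condition (6) does not suffice for subspaces. Indeed, the version of the Michael line given there is a non-metrizable subspace of an end space, and it has a $G_\delta$-diagonal because it maps continuously and injectively to the Cantor set. Finally, (2) does not suffice for arbitrary ray spaces, as the ray space of the chain $\omega_1$ is homeomorphic to the ordinal space $\omega_1+1$.

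\subsection{Products}

A space is \emph{monotonically normal} if one can assign to every open set $U$ and every $p\in U$ an open set $\mu(p,U)$ with $p\in\mu(p,U)\subseteq U$, so that $\mu(p,U)\cap\mu(q,V)\ne\varnothing$ implies $p\in V$ or $q\in U$. Pitz \cite[\S2]{pitz_char} showed that all ray spaces are monotonically normal.

\products*

\begin{proof}
Let $X$ and $Y$ be non-discrete ray spaces. If both are metrizable, then by Theorem~\ref{thm_met} both are completely ultrametrizable, and hence so is $X\times Y$. The product is then the end space of a graph-theoretic tree, and belongs to all three classes. Since edge-end spaces and end spaces are ray spaces, it remains to show that $X$ and $Y$ are metrizable if $X\times Y$ is a ray space. By symmetry it is enough to treat $X$.

We first find a sequence $y_n\to y$ in $Y$ with $y_n\ne y$ for all $n$. If $Y$ contains an uncountable ray, its initial segments of order type $\omega\cdot(n+1)$ converge to its initial segment of order type $\omega^2$. Otherwise, let $y$ be a non-isolated point. It is a hub by Lemma~\ref{lem_basic}(1), a partition witnessing this is infinite, and we pick the $y_n$ from distinct members.

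The next step follows the argument of Heath, Lutzer and Zenor \cite{hlz} for monotonically normal products. Let $\mu$ witness that $X\times Y$ is monotonically normal, and put $N=X\times(Y\setminus\{y\})$. For $x\in X$ and $n\in\NN$, the set
\[
g_n(x)=\{z\in X : (z,y_n)\in\mu((x,y_n),N)\}
\]
is an open neighbourhood of $x$. Let $U\subseteq X$ be open and $z\in U$. For all large $n$ we have $(z,y_n)\in\mu((z,y),U\times Y)$. For such $n$ and any $x$ with $z\in g_n(x)$, this set meets $\mu((x,y_n),N)$. As $(z,y)\notin N$, it follows that $x\in U$.

Apply this to two distinct points of $X$ with disjoint neighbourhoods. For large $n$, no set $g_n(x)$ can then contain both points. Hence the diagonal of $X$ is the intersection of the open sets $\bigcup_{x\in X}g_n(x)\times g_n(x)$ for $n\in\NN$. By Theorem~\ref{thm_met}, $X$ is metrizable.
\end{proof}

To answer \cite[Question~6.12]{dfm}, take the binary tree of height $\omega$ and put one chain of order type $\omega$ above each of its branches. In the resulting tree, all branches are countable and every ray has at most one top. Its ray space is the Alexandroff duplicate of the Cantor set, which is not metrizable. So its product with any non-discrete ray space, for instance with itself, fails to be a ray space.

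Tameness passes to subspaces. By Theorems~\ref{thm_met} and~\ref{thm_rec}, therefore, every first countable subspace of an edge-end space is metrizable. We do not know whether this property gives yet another characterisation.

\begin{problem}
Let $X$ be an end space all of whose first countable subspaces are metrizable. Must $X$ be an edge-end space? Is this at least consistent with ZFC?
\end{problem}

\end{document}
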